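\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Minimal surfaces of constant curvature]{Minimal surfaces of constant curvature in pseudo-Riemannian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-flat minimal surface of constant curvature $K$ in an $n$-dimensional space form of curvature $c$ and arbitrary index satisfies $K=2c/(k(k+1))$ for an integer $1\leqslant k\leqslant n/2$, and we represent all such surfaces in terms of two curves. We classify the spacelike ones explicitly in de Sitter and anti-de Sitter spaces. We also prove that every integer $k$ is attained by timelike surfaces in these spaces, in large dimension, but that only $k=1$ is attained by complete timelike surfaces.
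\end{abstract}

\maketitle

\section{Introduction}

The minimal surfaces of constant curvature in Riemannian space forms were classified by R.~Bryant \cite{bryant}, after work of E.~Calabi \cite{calabi} and K.~Kenmotsu \cite{kenmotsu}. In a sphere of curvature $c$, such a surface is flat or is a piece of a \emph{Bor\r{u}vka sphere}, which has curvature $2c/(k(k+1))$ for some integer $k\geqslant1$ and spans a sphere of dimension $2k$. In Euclidean and hyperbolic spaces it is totally geodesic.

Our purpose is to solve the same problem for non-flat surfaces when the ambient metric is indefinite, with no restriction on the dimension or on the index.

Several special cases have been treated. V.~P.~Gorokh studied Minkowski spaces and the $4$-dimensional de Sitter space, and Q.-M.~Cheng and M.~Sakaki studied spacelike surfaces in the $4$-dimensional space forms of index $2$; see the introduction of \cite{dt} for an account of these works. Indefinite analogues of the Bor\r{u}vka spheres were characterized under additional hypotheses by B.-Y.~Chen \cite{chenveronese} and by K.~Hasegawa and K.~Miura \cite{hm}. In arbitrary dimension and index, B.-Y.~Chen \cite{chen} described the timelike minimal surfaces whose curvature equals that of the ambient space. U.~Dursun and N.~C.~Turgay \cite{dt} classified the timelike minimal surfaces with constant Gauss curvature and non-zero constant normal curvature in the $4$-dimensional pseudo-sphere of index $2$.

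The examples in \cite{chen,dt} depend on arbitrary functions, so Bryant's rigidity is lost. As far as we know, even the possible values of the curvature had not been determined in general. We show that the non-zero values are the same in all signatures, namely $2c/(k(k+1))$, and that the ambient dimension is always at least $2k$ (Theorem \ref{thm:values}). The main result is a formula giving all the corresponding surfaces in terms of two curves subject to ordinary differential equations (Theorem \ref{thm:rep}). We do not classify the flat surfaces.

We denote by $\M^n_t(c)$ the space form of dimension $n$, index $t$ and curvature $c$. If $c=0$, it is a vector space $V$ with a non-degenerate symmetric bilinear form $\la\cdot,\cdot\ra$. If $c\neq0$, it is the quadric $\la x,x\ra=1/c$ in such a space $V$, of signature $(n+1-t,t)$ if $c>0$ and $(n-t,t+1)$ if $c<0$. The form is extended bilinearly to $V_\C=V\otimes\C$. Surfaces are smooth and connected, and are Riemannian (\emph{spacelike}) or Lorentzian (\emph{timelike}). The negative definite case reduces to the Riemannian one by changing the sign of the metrics.

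Our first step is Bryant's argument on the inner products of the high order derivatives of the immersion, which we observe does not need positivity. It leaves only the values of $K$ for which the equation satisfied by the immersion can be integrated by the classical method of Euler and Darboux \cite{darboux}. The rest of the work is to separate the variables in the quadratic conditions on the immersion and to study the resulting system.

Section \ref{sec:values} contains the first step. In Section \ref{sec:rep} we prove the representation formula and the bound on the dimension. In Section \ref{sec:spacelike} we show that spacelike surfaces are rigid, up to null directions, when the maximal isotropic subspaces of $V$ have dimension at most $3$ (Theorem \ref{thm:spacelike}), and that $3$ is optimal. Section \ref{sec:timelike} deals with timelike surfaces. All values of $k$ occur in Lorentzian space forms (Theorem \ref{thm:lorentz}), whereas a complete surface exists if and only if $k\leqslant\min(t,n-t)$ (Theorem \ref{thm:complete}).

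\section{The values of the curvature} \label{sec:values}

\subsection{Null coordinates}

Let $\Sigma$ be a surface of constant curvature $K$. Locally its metric reads $\rmd s^2=2\lambda\,\rmd z\,\rmd w$, and
$$K=-\lambda^{-1}\partial_z\partial_w\log\lambda.$$
In the Lorentzian case $z$ and $w$ are real coordinates. In the Riemannian case $z$ is a holomorphic coordinate and $w$ is an antiholomorphic one, and functions of $z$ alone or of $w$ alone are understood to be holomorphic in that variable.

We say that a function $u$ has \emph{weight} $m$ if it is regarded as the coefficient of $u\,\rmd z^m$. As in \cite{bryant}, we then set
$$Xu=\lambda^m\partial_z(\lambda^{-m}u),\qquad Yu=\lambda^{-1}\partial_wu.$$
These functions have weights $m+1$ and $m-1$ respectively. The operators $X$ and $Y$ satisfy the Leibniz rule, and
\begin{equation} \label{eq:comm}
YXu-XYu=mKu.
\end{equation}
In weight $0$ the Laplacian is $\Delta=2XY$. Hence $f:\Sigma\to V$ is a minimal isometric immersion into $\M^n_t(c)$ if and only if
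\begin{equation} \label{eq:eigen}
XYf=-cf,
\end{equation}
$\la\rmd f,\rmd f\ra=\rmd s^2$ and, when $c\neq0$, $\la f,f\ra=1/c$. We set
$$a_m=c-\frac{m(m-1)}2K.$$
By induction, \eqref{eq:comm} and \eqref{eq:eigen} give
\begin{equation} \label{eq:ladder}
YX^mf=-a_mX^{m-1}f,\qquad XY^mf=-a_mY^{m-1}f\qquad(m\geqslant1).
\end{equation}

\subsection{The inner products of the derivatives}

Let $f$ be a minimal isometric immersion, and let $G_{p,q}=\la X^pf,Y^qf\ra$. For $p,q\geqslant1$, \eqref{eq:ladder} yields
\begin{equation} \label{eq:rec}
XG_{p,q}=G_{p+1,q}-a_qG_{p,q-1},\qquad YG_{p,q}=G_{p,q+1}-a_pG_{p-1,q}.
\end{equation}
We let $b_1=1$ and $b_m=a_2\cdots a_m$ for $m\geqslant2$.

\begin{lemma} \label{lem:diag}
For all $m\geqslant1$ we have $G_{m,m}=b_m$ and $G_{m+1,m}=G_{m,m+1}=0$.
\end{lemma}

\begin{proof}
We have $G_{1,1}=1$ and $cG_{1,0}=cG_{0,1}=0$, so \eqref{eq:rec} gives the case $m=1$. Assume that the statement holds for $m$. The second equation in \eqref{eq:rec}, with $(p,q)=(m+1,m)$, gives $G_{m+1,m+1}=b_{m+1}$. Both equations with $p=q=m+1$ then give $G_{m+2,m+1}=G_{m+1,m+2}=0$.
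\end{proof}

\begin{prop} \label{prop:quant}
If $K\neq0$, then $c\neq0$ and $K=2c/(k(k+1))$ for some integer $k\geqslant1$.
\end{prop}

\begin{proof}
We have to show that $a_{k+1}=0$ for some $k\geqslant1$. If this is false, then no $b_m$ vanishes and we can set $g_j(m)=G_{m+j,m}/b_m$ for $m\geqslant1$. By \eqref{eq:rec},
$$g_{j+1}(m)-g_{j+1}(m-1)=Xg_j(m)\qquad(m\geqslant2).$$
Since $g_1=0$, it follows by induction that, for $j\geqslant2$, $g_j(m)$ is a polynomial in $m$ of degree at most $j-2$ whose coefficients are smooth functions. The same holds for $G_{m,m+j}/b_m$.

We now fix a point. As $|a_m|\sim|K|m^2/2$, the ratio $|b_{m+j}/b_m|^{1/2}$ is equivalent to a positive multiple of $m^j$ when $m\to\infty$. Consequently, in the matrix
$$\left(\frac{G_{m+i,m+j}}{|b_{m+i}b_{m+j}|^{1/2}}\right)_{0\leqslant i,j\leqslant\dim V},$$
the diagonal entries are $\pm1$ and the other entries are $O(m^{-2})$. So this matrix is invertible for large $m$. But its entries are the inner products of two families of vectors of $V_\C$, so its rank is at most $\dim V$. This is a contradiction.
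\end{proof}

\section{A representation formula} \label{sec:rep}

From now on $c\neq0$ and $K=2c/(k(k+1))$ with $k\geqslant1$. We use coordinates in which
$$\rmd s^2=\frac{4\,\rmd z\,\rmd w}{K(z-w)^2}.$$
In the Riemannian case we take $w=\bar z$ if $K<0$ and $w=-1/\bar z$ if $K>0$.

A \emph{coordinate domain} is a product of two disjoint intervals in the Lorentzian case. In the Riemannian case it is a domain on which $z$ and $w$ range over two disjoint discs. An identity between holomorphic functions of $(z,w)$ that holds on such a domain holds on the product of the discs. So in both cases $z$ and $w$ can be treated as independent variables.

\subsection{The linear equation}

For functions $A(z)$ and $B(w)$ we set
$$EA=\sum_{i=0}^k\frac{e_iA^{(i)}(z)}{(w-z)^{k-i}},\qquad
FB=\sum_{i=0}^k\frac{(-1)^ie_iB^{(i)}(w)}{(w-z)^{k-i}},\qquad
e_i=\frac{(2k-i)!}{i!\,(k-i)!}.$$
Note that $e_k=1$, and that exchanging $z$ and $w$ turns $E$ into $(-1)^kF$. The next lemma is classical (see \cite{darboux,bol}); we include a short proof.

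\begin{lemma} \label{lem:linear}
The functions $EA$ and $FB$ solve \eqref{eq:eigen}, and
$$X^{k+1}EA=A^{(2k+1)},\qquad Y^{k+1}EA=0,$$
$$\lambda^{k+1}Y^{k+1}FB=(-1)^kB^{(2k+1)},\qquad X^{k+1}FB=0.$$
On a coordinate domain, the solutions $u$ of \eqref{eq:eigen} such that $X^{k+1}u=Y^{k+1}u=0$ are the functions $EP$, where $P$ is a polynomial of degree at most $2k$. For such a polynomial we have $EP=FP$.
\end{lemma}

\begin{proof}
Let $s=z-w$. If $u$ has weight $m$, then $Xu=s^{-2m}\partial_z(s^{2m}u)$, and by induction
\begin{equation} \label{eq:iterate}
X^ju=s^{-2m-2j}(s^2\partial_z)^j(s^{2m}u)=s^{1-2m-j}\partial_z^j(s^{2m+j-1}u).
\end{equation}
We give $A$ the weight $-k$. Then $X^kA=EA$ and $X^{2k+1}A=A^{(2k+1)}$. Since $YA=0$, \eqref{eq:comm} gives
$$YX^{j+1}A=K\sum_{i=0}^j(i-k)\,X^jA.$$
The case $j=k$ is \eqref{eq:eigen} for $EA$. This formula also shows that $Y^kEA$ is a constant multiple of $A$, so $Y^{k+1}EA=0$. Exchanging $z$ and $w$ turns $X^jf$ into $\lambda^jY^jf$ for $f$ of weight $0$, and this gives the statements about $FB$.

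If $u$ solves \eqref{eq:eigen} and $X^{k+1}u=Y^{k+1}u=0$, then by \eqref{eq:ladder} the $2k+1$ functions $Y^ku,\dots,u,\dots,X^ku$ satisfy a closed linear system of order one. So these solutions form a space of dimension at most $2k+1$. It contains the functions $EP$, and $E$ is injective, so it consists of these functions. In particular $FP=EQ$ for some polynomial $Q$, and comparing the poles of order $k$ along $z=w$ gives $Q=P$.
\end{proof}

\subsection{Gram functions}

The \emph{Gram function} of a curve $A$ is
$$\Gamma_A(z_1,z_2)=\la A(z_1),A(z_2)\ra.$$
We denote by $\cM$ the space of symmetric complex polynomials in $(z_1,z_2)$ of degree at most $2k$ in each variable. Let $p(z)=(1,z,\dots,z^{2k})$. We identify $M\in\cM$ with the symmetric bilinear form on $\C^{2k+1}$ such that $M(z_1,z_2)=M(p(z_1),p(z_2))$. We set
$$\varphi=Ep=Fp,\qquad I(z_1,z_2)=\frac{(-1)^k}{(2k)!\,c}(z_1-z_2)^{2k}.$$
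The components of $(z-w)^k\varphi$ are polynomials of degree at most $k$ in each variable.

Let $G(z_1,z_2)$ be a symmetric function. We say that $G$ has \emph{order at least $r$} if its derivatives of order less than $r$ vanish on the diagonal. Differentiating along the diagonal, we then find a function $g$, the \emph{leading coefficient}, such that
$$\partial_1^i\partial_2^jG(z,z)=(-1)^jr!\,g(z)\qquad(i+j=r).$$
If $r$ is odd, then $g=0$ by symmetry. Hence $G$ has order at least $2l+2$ if and only if $\partial_1^i\partial_2^iG(z,z)=0$ for $0\leqslant i\leqslant l$. We finally set
$$\Pi G=\sum_{i,j=0}^k\frac{e_ie_j\,\partial_1^i\partial_2^jG(z,z)}{(w-z)^{2k-i-j}},$$
so that $\Pi\Gamma_A=\la EA,EA\ra$ and $\Pi M=M(\varphi,\varphi)$ for $M\in\cM$.

\begin{lemma} \label{lem:Pi}
The only $M\in\cM$ such that $\Pi M=1/c$ is $I$. Moreover, if $G$ is symmetric and $(z-w)^{2k}\Pi G$ is a polynomial in $z$ of degree at most $2k$ for each $w$, then there exists $M\in\cM$ such that $G-M$ has order at least $2k+2$.
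\end{lemma}

\begin{proof}
Let $r\leqslant2k$ be even, and let $G$ have order at least $r$, with leading coefficient $g$. Then $\Pi G$ is a polynomial in $\rho=1/(z-w)$ whose coefficients are functions of $z$, and
\begin{equation} \label{eq:lead}
\Pi G=\gamma_r\,g(z)\rho^{2k-r}+\text{terms of lower degree in }\rho,
\end{equation}
where the constant $\gamma_r$ is defined by $\Pi\big((z_1-z_2)^r\big)=\gamma_r\rho^{2k-r}$.

We first check that $\gamma_r\neq0$. For fixed $w$, \eqref{eq:iterate} reads $EA=(-\partial_\rho)^k(\rho^{2k}A)$. Therefore
$$\gamma_r=\partial_{\rho_1}^k\partial_{\rho_2}^k\Big((\rho_1\rho_2)^{2k-r}(\rho_1-\rho_2)^r\Big)\Big|_{\rho_1=\rho_2=1}.$$
Thus $\gamma_r/k!^2$ is the mean value, on the torus $|x|=|y|=1$, of
$$\frac{(1+x)^{2k-r}(1+y)^{2k-r}(x-y)^r}{x^ky^k}=(-1)^{r/2}|1+x|^{2k-r}|1+y|^{2k-r}|x-y|^r,$$
and this mean value is not zero.

A non-zero element of $\cM$ vanishes on the diagonal to an even order $r\leqslant2k$. So \eqref{eq:lead} shows that $\Pi$ is injective on $\cM$. As $\Pi I=\partial_1^k\partial_2^kI=1/c$, the first assertion follows.

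Now let $G$ be as in the second assertion. The function $(z-w)^{2k}\Pi G$ is always a polynomial of degree at most $2k$ in $w$. So it is a polynomial in $(z,w)$, of degree at most $2k$ in each variable. Assume that $G$ has order at least $r$, where $r\leqslant 2k$ is even. By \eqref{eq:lead}, this polynomial equals $\gamma_r(z-w)^rQ(z,w)$, where $Q$ has degree at most $2k-r$ in each variable and $Q(z,z)=g(z)$. We subtract from $G$ the element
$$\tfrac12(z_1-z_2)^r\big(Q(z_1,z_2)+Q(z_2,z_1)\big)$$
of $\cM$. The difference has order at least $r+2$. It still satisfies the hypothesis, because all elements of $\cM$ do. We conclude by taking $r=0,2,\dots,2k$ in turn.
\end{proof}

\begin{lemma} \label{lem:compare}
Let $M\in\cM$, and assume that $\Gamma_A-M$ has order at least $2k+2$, with leading coefficient $q$. Then $u=EA$ satisfies
$$\la u,u\ra=M(\varphi,\varphi),\qquad
\la\rmd u,\rmd u\ra=M(\rmd\varphi,\rmd\varphi)+(-1)^{k+1}(2k+2)!\,q(z)\,\rmd z^2.$$
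The same holds for $u=FA$, with $w$ in place of $z$. Moreover $I(\rmd\varphi,\rmd\varphi)=\rmd s^2$.
\end{lemma}

\begin{proof}
The vectors $u$, $u_w$ and $u_z-A^{(k+1)}$ are linear combinations of $A,\dots,A^{(k)}$. Replacing $A$ by $p$ in these combinations gives the corresponding vectors for $\varphi$. For $i,j\leqslant k+1$, the difference $\la A^{(i)},A^{(j)}\ra-M(p^{(i)},p^{(j)})$ vanishes unless $i=j=k+1$, in which case it equals $(-1)^{k+1}(2k+2)!\,q$. This proves the formulas for $EA$. The case of $FA$ is identical, since $\varphi=Fp$.

Next, $\varphi_w$ is a combination of $p(z),\dots,p^{(k-1)}(z)$, and $\varphi_z$ is a combination of $p(w),\dots,p^{(k-1)}(w)$. As $I$ has order $2k$, both vectors are null for $I$. Finally, applying $XY$ to $I(\varphi,\varphi)=1/c$ gives $I(X\varphi,Y\varphi)=1$.
\end{proof}

\subsection{The formula}

\begin{thm} \label{thm:rep}
Let $\Omega$ be a coordinate domain. A map $f:\Omega\to V$ is a minimal isometric immersion into $\M^n_t(c)$ if and only if
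\begin{equation} \label{eq:rep}
f=EA+FB-EP,
\end{equation}
where $A(z)$ and $B(w)$ are curves in $V_\C$, $P$ is a polynomial of degree at most $2k$ with coefficients in $V_\C$, and the following conditions hold.
\begin{itemize}
\item[(R1)] The curves $A-P$ and $B-P$ take their values in two mutually orthogonal subspaces $V_+$ and $V_-$ of $V_\C$.
\item[(R2)] There exist $M_+,M_-\in\cM$ such that $M_++M_--\Gamma_P=I$ and, for $0\leqslant i\leqslant k+1$,
$$\la A^{(i)},A^{(i)}\ra=\partial_1^i\partial_2^iM_+(z,z),\qquad
\la B^{(i)},B^{(i)}\ra=\partial_1^i\partial_2^iM_-(w,w).$$
\end{itemize}
One can take for $V_+$ and $V_-$ the spans of the values of $X^{k+1}f$ and $Y^{k+1}f$ respectively. In the Lorentzian case, $A$, $B$ and $P$ can be chosen real.
\end{thm}

\begin{proof}
We begin with a map $f$ of the form \eqref{eq:rep} that satisfies (R1). It solves \eqref{eq:eigen}, and $f=EP+E(A-P)+F(B-P)$. The last two terms take their values in $V_+$ and $V_-$. Hence
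\begin{equation} \label{eq:split}
\la f,f\ra=\la EA,EA\ra+\la FB,FB\ra-\la EP,EP\ra,
\end{equation}
and the same identity holds for the differentials. Suppose moreover that $\Gamma_A-M_+$ and $\Gamma_B-M_-$ have order at least $2k+2$ for some $M_\pm\in\cM$, with leading coefficients $q_\pm$. Let $M=M_++M_--\Gamma_P$. By Lemma \ref{lem:compare},
$$\la f,f\ra=\Pi M,\qquad
\la\rmd f,\rmd f\ra=M(\rmd\varphi,\rmd\varphi)+(-1)^{k+1}(2k+2)!\,(q_+\rmd z^2+q_-\rmd w^2).$$
By Lemmas \ref{lem:Pi} and \ref{lem:compare}, $f$ is then a minimal isometric immersion if and only if $M=I$ and $q_+=q_-=0$. These are the conditions in (R2), whose differential equations say that $\Gamma_A-M_+$ and $\Gamma_B-M_-$ have order at least $2k+4$. In particular, (R1) and (R2) are sufficient.

Conversely, let $f$ be a minimal isometric immersion, and set
$$\alpha=X^{k+1}f,\qquad\beta=\lambda^{k+1}Y^{k+1}f.$$
Since $a_{k+1}=0$, \eqref{eq:ladder} shows that $\alpha$ depends only on $z$ and $\beta$ only on $w$, and Lemma \ref{lem:diag} gives $\la\alpha(z),\beta(w)\ra=0$. So the spans $V_+$ and $V_-$ of the values of $\alpha$ and $\beta$ are orthogonal. Let $A_0$ and $B_0$ be any curves in $V_+$ and $V_-$ such that
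\begin{equation} \label{eq:prim}
A_0^{(2k+1)}=\alpha,\qquad B_0^{(2k+1)}=(-1)^k\beta.
\end{equation}
By Lemma \ref{lem:linear}, $f-EA_0-FB_0=EP$ for a polynomial $P$ of degree at most $2k$. Then \eqref{eq:rep} and (R1) hold with $A=P+A_0$ and $B=P+B_0$. In the Lorentzian case, all these curves are real as soon as $A_0$ and $B_0$ are.

We multiply \eqref{eq:split} by $(z-w)^{2k}$. The left-hand side and the last two terms become polynomials in $z$ of degree at most $2k$. Hence so does $\la EA,EA\ra=\Pi\Gamma_A$. Lemma \ref{lem:Pi} provides $M_+\in\cM$ such that $\Gamma_A-M_+$ has order at least $2k+2$. Exchanging the roles of $z$ and $w$ provides $M_-$. The first part of the proof now gives (R2).
\end{proof}

\begin{ex}[The standard immersions] \label{ex:standard}
By Lemmas \ref{lem:Pi} and \ref{lem:compare}, $\varphi$ satisfies the equations of a minimal isometric immersion for the form $I$, which is non-degenerate. The map $\varphi$ extends to the complement of the diagonal in $\C\PP^1\times\C\PP^1$. It is therefore defined on the whole \emph{model} of curvature $K$, which is a sphere, a hyperbolic plane or a one-sheeted hyperboloid.

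Its components are a basis of the space of solutions described in Lemma \ref{lem:linear}. This space is stable under complex conjugation and under the isometries of the model. So $\varphi$ spans a real form $W$ of $\C^{2k+1}$, and the uniqueness in Lemma \ref{lem:Pi} shows that $I$ is real on $W$ and invariant under these isometries. We call $\varphi$ the \emph{standard immersion} of degree $k$. It is the Bor\r{u}vka sphere or one of its known indefinite analogues.

In the Lorentzian case the matrix of $I$ is real and antidiagonal, and its middle entry has the sign of $c$. So $\varphi$ takes its values in $\M^{2k}_k(c)$.

In the Riemannian case, consider at a given point the line $\R\varphi$ and the planes spanned by the real and imaginary parts of $X^m\varphi$, $1\leqslant m\leqslant k$. By rotational invariance they are mutually orthogonal. By Lemma \ref{lem:diag} the $m$-th plane is definite, with the sign of $b_m$, which is that of $c^{m-1}$. Hence $W$ is positive definite if $c>0$, and has signature $(2\lceil k/2\rceil,1+2\lfloor k/2\rfloor)$ if $c<0$.
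\end{ex}

\begin{rem}
In the Lorentzian case we can take $B=P=0$. We obtain the surfaces $f=EA$, where $\la A^{(i)},A^{(i)}\ra=0$ for $i<k$ and for $i=k+1$, and $\la A^{(k)},A^{(k)}\ra=1/c$. For $k=1$ this is case (b) of Theorem 5.1 in \cite{chen}, and Theorem \ref{thm:rep} separates the variables in the conditions of case (c) of that theorem. For $k=2$, compare with the family in \cite{dt}.
\end{rem}

\begin{thm} \label{thm:values}
Let $\Sigma$ be a spacelike or timelike minimal surface of constant curvature $K\neq0$ in a space form $\M^n_t(c)$. Then $c\neq0$ and
$$K=\frac{2c}{k(k+1)}$$
for an integer $k$ such that $1\leqslant k\leqslant n/2$. For each $c\neq0$ and each $k$, there are both spacelike and timelike examples with $n=2k$, for suitable values of $t$.
\end{thm}

\begin{proof}
In view of Proposition \ref{prop:quant} and Example \ref{ex:standard}, it remains to prove that $\dim V\geqslant2k+1$. We apply Theorem \ref{thm:rep}. The curves $A$ and $B$ have disjoint domains, and we will replace them by jets at a common point.

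Let $S_\pm$ be the set of those $\zeta\in\C$ for which there exists a polynomial $Q_\pm$ of degree at most $2k$, with coefficients in $V_\pm$, such that all derivatives of order at most $2k$ of $\Gamma_{P+Q_\pm}-M_\pm$ vanish at $(\zeta,\zeta)$. This set is the projection of a complex algebraic set. By Chevalley's theorem such a projection is constructible \cite[4.4]{humphreys}, so $S_\pm$ is finite or has finite complement in $\C$. Using the Taylor polynomials of $A-P$ and $B-P$, we see that $S_+$ contains the domain of $A$ and that $S_-$ contains the domain of $B$. Hence there exists $\zeta\in S_+\cap S_-$.

Let $C=P+Q_++Q_-$, where $Q_\pm$ correspond to $\zeta$. Since $V_+\perp V_-$,
$$\Gamma_C=\Gamma_{P+Q_+}+\Gamma_{P+Q_-}-\Gamma_P.$$
So $\Gamma_C$ agrees with $I$ up to order $2k$ at $(\zeta,\zeta)$. Thus $\la C^{(i)}(\zeta),C^{(j)}(\zeta)\ra$ is zero for $i+j<2k$ and non-zero for $i+j=2k$. The Gram matrix of $C(\zeta),\dots,C^{(2k)}(\zeta)$ is therefore invertible, and these vectors are linearly independent.
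\end{proof}

\section{Spacelike surfaces} \label{sec:spacelike}

A minimal isometric immersion remains so if we add to it a solution of \eqref{eq:eigen} with values in a totally isotropic subspace orthogonal to its image. We show that, in low index, this is the only way to modify the standard immersions.

\begin{thm} \label{thm:spacelike}
Let $\Sigma$ be a simply connected Riemannian surface of constant curvature $2c/(k(k+1))$, $c\neq0$. Assume that $V$ has signature $(n_+,n_-)$ with $\min(n_+,n_-)\leqslant3$. Then the minimal isometric immersions of $\Sigma$ into $\M^n_t(c)$ are the maps $f=f_0+h$, where
\begin{itemize}
\item $f_0$ is the standard immersion of degree $k$, composed with a developing map of $\Sigma$ and a linear isometric embedding $W\to V$,
\item $h$ satisfies $\Delta h=-2ch$ and takes its values in a totally isotropic subspace orthogonal to the image of $W$.
\end{itemize}
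\end{thm}

\begin{proof}
These maps are clearly minimal isometric immersions. Conversely, let $f$ be such an immersion. We apply Theorem \ref{thm:rep} on a coordinate domain. Since $Y^{k+1}f$ is a non-zero multiple of the conjugate of $X^{k+1}f$, we have $V_-=\overline{V_+}$. So $V_+$ is totally isotropic for the Hermitian form $\la x,\bar y\ra$, which has signature $(n_+,n_-)$. Hence $\dim V_+\leqslant3$.

Let $\mathcal S$ be the space of functions spanned by the polynomials of degree at most $2k$ and by the components of $A-P$. Then $\dim\mathcal S\leqslant2k+4$, and the holomorphic function $G=\Gamma_A-M_+$ belongs to $\mathcal S\otimes\mathcal S$. If $G\neq0$, then it vanishes on the diagonal to a finite order $r\geqslant2k+4$. At a point where its leading coefficient is not zero, the matrix $(\partial_1^i\partial_2^jG)_{0\leqslant i,j\leqslant r}$ is invertible. This gives $\dim\mathcal S\geqslant r+1\geqslant2k+5$, which is impossible. So $\Gamma_A=M_+$.

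Applying $\partial_1^{2k+1}$ to this identity, we see that $V_+$ is orthogonal to the values of $A$. It is then orthogonal to the values of $A^{(2k+1)}$, that is, to itself, and hence to the values of $P$. By the same argument, $\Gamma_B=M_-$ and $V_-$ is orthogonal to itself and to the values of $P$. Therefore $M_+=M_-=\Gamma_P$, and (R2) gives $\Gamma_P=I$. It follows that
$$\la f(x),f(y)\ra=I(\varphi(x),\varphi(y))$$
for $x,y$ in the coordinate domain. As $f$ is real analytic, this holds on $\Sigma\times\Sigma$.

Let $L$ be the span of $f(\Sigma)$, let $R=L\cap L^\perp$, and let $L_0$ be a complement of $R$ in $L$. We write $f=f_0+h$ according to $L=L_0\oplus R$. Both terms solve \eqref{eq:eigen}. The maps $f_0$ and $\varphi$ span the non-degenerate spaces $L_0$ and $W$ and have the same inner products. So they differ by a linear isometry $W\to L_0$.
\end{proof}

Comparing the signatures of $V$ and $W$ (see Example \ref{ex:standard}), we obtain the following classification.

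\begin{cor}
Let $f$ be a non-flat spacelike minimal immersion of constant curvature into $\M^n_t(c)$, $c\neq0$. Locally, the following statements hold.
\begin{itemize}
\item In de Sitter space ($c>0$, $t=1$), $f=f_0+h\ell$, where $f_0$ is a Bor\r{u}vka sphere, $\ell$ is zero or a null vector orthogonal to the image of $f_0$, and $h$ is a real function such that $\Delta h=-2ch$.
\item In anti-de Sitter space ($c<0$, $t=1$), $K=c$ and $f=f_0+h\ell$, where $f_0$ is totally geodesic and $h$ and $\ell$ are as above.
\item In the pseudo-hyperbolic space with $c<0$ and $t=n-2$, $f$ is totally geodesic or is the standard immersion of degree $2$ into a totally geodesic $\M^4_2(c)$.
\end{itemize}
\end{cor}

The next example shows that $3$ cannot be replaced by $4$ in Theorem \ref{thm:spacelike}.

\begin{ex}
Let $c>0$ and $\varepsilon>0$. We consider the curve
$$A(z)=(z^{-2},z^{-1},z^{2k+1},z^{2k+2})$$
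in $\C^4$, endowed with the complex bilinear form
$$(x,y)=\varepsilon\big(x_1y_4+x_4y_1-(2k+4)(x_2y_3+x_3y_2)\big).$$
By the binomial formula,
$$\Gamma_A=\varepsilon\,\frac{(z_1-z_2)^{2k+4}}{z_1^2z_2^2}+\varepsilon M$$
for some $M\in\cM$ independent of $\varepsilon$. By Lemma \ref{lem:compare}, $u=EA$ satisfies $(u,u)=\varepsilon M(\varphi,\varphi)$ and $(\rmd u,\rmd u)=\varepsilon M(\rmd\varphi,\rmd\varphi)$.

We endow the real vector space $V=W\oplus\C^4$ with the form $(I-\varepsilon\re M)\oplus\re(\cdot,\cdot)$. For small $\varepsilon$ its signature is $(2k+5,4)$. Then $f=(\varphi,u)$ is a minimal isometric immersion of a domain of the sphere into $\M^{2k+8}_4(c)$. The components of $A^{(2k+1)}$ are linearly independent, so the values of $X^{k+1}f$ span a non-degenerate subspace of dimension $4$. For the immersions in Theorem \ref{thm:spacelike}, they span a totally isotropic subspace.
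\end{ex}

\section{Timelike surfaces} \label{sec:timelike}

The standard timelike immersion of degree $k$ needs an ambient space of index $k$. Locally, index $1$ is enough.

\begin{thm} \label{thm:lorentz}
For every $c\neq0$ and every $k\geqslant1$, the Lorentzian space form $\M^{4k+4}_1(c)$ contains a timelike minimal surface of constant curvature $2c/(k(k+1))$.
\end{thm}

\begin{proof}
We work near $(z,w)=(0,1)$. Let $v_0,\dots,v_{2k}$ be the basis of $W=\R^{2k+1}$ such that $p(z)=\sum_iz^i(1-z)^{2k-i}v_i$. Writing $z_1-z_2=z_1(1-z_2)-z_2(1-z_1)$, we see that the matrix of $I$ in this basis is antidiagonal and that $I(v_k,v_k)$ has the sign of $c$. So, on the span $U$ of $v_{k-1},v_k,v_{k+1}$, the form $I$ has signature $(2,1)$ if $c>0$ and $(1,2)$ if $c<0$.

Let $\varepsilon,\Lambda>0$. We define two forms $N_+$ and $N_-$, diagonal in the basis $(v_i)$, by
$$N_+(v_i,v_i)=N_-(v_{2k-i},v_{2k-i})=
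\begin{cases}\varepsilon&\text{if }i\leqslant k+1,\\-\Lambda&\text{if }i\geqslant k+2.\end{cases}$$
Let $N_0=I-N_+-N_-$. For this form, $U$ is orthogonal to the span $U'$ of the other basis vectors. If $\varepsilon$ is small, then $N_0$ and $I$ have the same signature on $U$. If $\Lambda$ is large, then $N_0$ is positive definite on $U'$. So $N_0$ is non-degenerate, of index $1$ if $c>0$ and of index $2$ if $c<0$.

The vectors $p(0),\dots,p^{(k+1)}(0)$ form a basis of the span of $v_0,\dots,v_{k+1}$. Hence the matrix
$$H(z)=\big(\partial_1^i\partial_2^jN_+(z,z)\big)_{0\leqslant i,j\leqslant k+1}$$
is positive definite near $z=0$. We construct a curve $A_0$ in Euclidean space $\R^{k+2}$ such that $H$ is the Gram matrix of $A_0,\dots,A_0^{(k+1)}$.

Let $S(z)$ be a square matrix whose $j$-th column is the $(j+1)$-st canonical basis vector for $0\leqslant j\leqslant k$, and whose last column $\sigma(z)$ is to be chosen. In the equation
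\begin{equation} \label{eq:frenet}
H'=S^{\mathsf T}H+HS,
\end{equation}
the entries $(i,j)$ with $i,j\leqslant k$ hold automatically. The other entries prescribe the vector $H\sigma$. So \eqref{eq:frenet} holds for a unique $\sigma$. Let $\Phi$ solve $\Phi'=\Phi S$ with $\Phi(0)^{\mathsf T}\Phi(0)=H(0)$. Then $\Phi^{\mathsf T}\Phi$ also solves \eqref{eq:frenet}, so it equals $H$. The columns of $\Phi$ are the successive derivatives of the first one, which is the required curve $A_0$.

Similarly, $p(1),\dots,p^{(k+1)}(1)$ span the same space as $v_{k-1},\dots,v_{2k}$. So $N_-$ yields a curve $B_0$ in a second copy of $\R^{k+2}$, defined near $w=1$.

Let $V$ be the orthogonal sum of $(W,N_0)$ and of the two copies of $\R^{k+2}$. The quadric $\la x,x\ra=1/c$ in $V$ is $\M^{4k+4}_1(c)$. We set $P=p$, $A=p+A_0$ and $B=p+B_0$. Then (R1) holds, and (R2) holds with $M_\pm=N_0+N_\pm$, because $\Gamma_P=N_0$. Theorem \ref{thm:rep} gives the surface.
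\end{proof}

For $k\geqslant2$ these surfaces cannot be extended to complete ones, as our last theorem shows.

\begin{thm} \label{thm:complete}
Let $c\neq0$. The space $\M^n_t(c)$ contains a geodesically complete immersed timelike minimal surface of constant curvature $2c/(k(k+1))$ if and only if $k\leqslant\min(t,n-t)$.
\end{thm}

\begin{proof}
If $k\leqslant\min(t,n-t)$, then $\M^n_t(c)$ contains a totally geodesic $\M^{2k}_k(c)$, and the standard immersion of the hyperboloid is an example.

Conversely, the universal cover of a complete Lorentzian surface of constant curvature $K\neq0$ is isometric to that of the hyperboloid \cite[Chapter 8]{oneill}. So we obtain a minimal isometric immersion $f$ of the half-plane $\{z>w\}$. The functions $\alpha(z)$ and $\beta(w)$ in the proof of Theorem \ref{thm:rep} are then defined and smooth on all of $\R$.

We apply that theorem on the coordinate domain $\{z>0>w\}$. We choose the solutions $A_0$ and $B_0$ of \eqref{eq:prim} whose derivatives of order at most $2k$ vanish at $0$. Then $A$, $B$ and $P$ are real and have the same $2k$-jet at $0$. By (R2) and continuity, $M_+$ and $M_-$ both agree with $\Gamma_P$ up to order $2k$ at $(0,0)$. Hence $I=M_++M_--\Gamma_P$ does too.

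Consequently, the Gram matrix of the real vectors $P(0),\dots,P^{(2k)}(0)$ has zero entries for $i+j<2k$ and non-zero entries for $i+j=2k$, and its middle entry is $1/c$. Its signature is $(k+1,k)$ if $c>0$ and $(k,k+1)$ if $c<0$. In both cases we get $t\geqslant k$ and $n-t\geqslant k$.
\end{proof}

\begin{rem}
We do not know the least dimension of a de Sitter or anti-de Sitter space containing a timelike minimal surface of curvature $2c/(k(k+1))$. By Theorems \ref{thm:values} and \ref{thm:lorentz}, it lies between $2k$ and $4k+4$.
\end{rem}

\begin{rem}
When $K=0$ and $c\neq0$, none of the numbers $a_m$ vanishes, and the integration of Lemma \ref{lem:linear} is not available. The classification of flat minimal surfaces in arbitrary signature is left open here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bol} G. Bol, \emph{Invarianten linearer Differentialgleichungen}, Abh. Math. Sem. Univ. Hamburg \textbf{16} (1949).

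\bibitem{bryant} R. L. Bryant, \emph{Minimal surfaces of constant curvature in $S^n$}, Trans. Amer. Math. Soc. \textbf{290} (1985), 259--271.

\bibitem{calabi} E. Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. \textbf{1} (1967), 111--125.

\bibitem{chenveronese} B.-Y. Chen, \emph{A minimal immersion of the hyperbolic plane into the neutral pseudo-hyperbolic $4$-space and its characterization}, Arch. Math. (Basel) \textbf{94} (2010).

\bibitem{chen} B.-Y. Chen, \emph{Classification of minimal Lorentz surfaces in indefinite space forms with arbitrary codimension and arbitrary index}, Publ. Math. Debrecen \textbf{78} (2011); arXiv:1307.3969.

\bibitem{darboux} G. Darboux, \emph{Le\c{c}ons sur la th\'eorie g\'en\'erale des surfaces}, tome II, livre IV, Gauthier-Villars, Paris, 1889.

\bibitem{dt} U. Dursun and N. C. Turgay, \emph{Classification of minimal Lorentzian surfaces in $\mathbb S^4_2(1)$ with constant Gaussian and normal curvatures}, arXiv:1508.03824.

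\bibitem{hm} K. Hasegawa and K. Miura, \emph{Extremal Lorentzian surfaces with null $r$-planar geodesics in space forms}, Tohoku Math. J. \textbf{67} (2015).

\bibitem{humphreys} J. E. Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{kenmotsu} K. Kenmotsu, \emph{On minimal immersions of $R^2$ into $S^N$}, J. Math. Soc. Japan \textbf{28} (1976), 182--191.

\bibitem{oneill} B. O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\end{thebibliography}

\end{document}
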